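\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.25em,itemsep=0.2em,topsep=0.35em}

\title{The Junta Theorem Implies\\ Narrow DNF Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Meng that, for $0<p\le1/2$,
an increasing Boolean function with total resampling influence at most $K$ is
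$\varepsilon$-close under the $p$-biased measure to a monotone DNF of width
$\exp(O((K+1)^2/\varepsilon^2))$.  We obtain width $d^{O(d)}$ with
$d=O((K+1)/\varepsilon)$.  The proof reduces the theorem to Friedgut's junta
theorem of 1998, applied to random restrictions whose bias is at least $1/d$.
By Parseval's identity, one fixed list of coefficients describes almost all of
these restrictions.  Their juntas can therefore be chosen consistently, by
maximizing a single supermodular function.  Neither Hatami's pseudo-junta
theorem nor global hypercontractivity is needed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A Boolean function of small total influence is expected to have a simple
description.  On a cube whose bias is bounded away from zero and one, such a
function is close to a junta \cite{Friedgut1998}.  On a sparse cube the right
description, for increasing functions, is a list of short witnesses.  This
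paper deduces the sparse statement from the dense one.

We identify a point $x\in\bits^n$ with the set $\{i:x_i=1\}\subseteq[n]$.  The
notation $X\sim\mu_p$ means that $X$ contains each element independently with
probability $p$.  A function $f:\bits^n\to\bits$ is \emph{increasing} if
$f(x)\le f(y)$ whenever $x\subseteq y$.  Coordinate $i$ is \emph{pivotal} at
$x$ if $f(x\cup\{i\})\ne f(x\setminus\{i\})$.  With $X^{(i)}$ denoting $X$
after coordinate $i$ is resampled, the total resampling influence is
\begin{equation}
\label{eq:influence}
  I_p(f)=\sum_{i=1}^n\Pr\bigl[f(X)\ne f(X^{(i)})\bigr]
        =2p(1-p)\sum_{i=1}^n\Pr[i\text{ is pivotal at }X].
\end{equation}
A \emph{monotone DNF of width at most $w$} is a disjunction, possibly empty, of
conditions $T\subseteq x$ with $|T|\le w$.  For instance,
$x_1\vee\dots\vee x_n$ has width one.  At $p=1/n$ it has bounded influence,
although it is far from every function of boundedly many coordinates.
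Friedgut proposed that narrow DNFs account for all such examples
\cite[Conjecture~1.5]{Friedgut1999}.

\begin{conjecture}[Friedgut's conjecture]
\label{conj:friedgut}
Given $c>0$ and $0<\varepsilon<1$, there is a number $w$ such that, for all $n$
and all $p\in(0,1)$, every increasing $f:\bits^n\to\bits$ with
$p\sum_i\Pr[i\text{ is pivotal at }X]\le c$ differs from some monotone DNF of
width at most $w$ on a set of $\mu_p$-measure at most $\varepsilon$.
\end{conjecture}

Liu and Meng \cite{LiuMeng2026} settled the conjecture.  We prove their main
theorem in the following somewhat stronger form.

\begin{theorem}[Narrow-DNF approximation]
\label{thm:main}
Let $n\ge1$, $K>0$, $0<p\le1/2$ and $0<\varepsilon<1$, and put
$d=\lceil45(K+1)/\varepsilon\rceil$.  For every increasing
$f:\bits^n\to\bits$ with $I_p(f)\le K$, some monotone DNF $g$ of width at most
$d^{\,9d+2}$ satisfies
\[
  \Pr_{X\sim\mu_p}[f(X)\ne g(X)]\le\varepsilon.
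\]
In particular, the width is at most $\exp(C(K+1)^2/\varepsilon^2)$ for an
absolute constant $C$.
\end{theorem}

\paragraph{The gap after the junta theorem.}
One can sample $X\sim\mu_p$ by first drawing $Y\sim\mu_{p/\theta}$ and then
keeping each element of $Y$ with probability $\theta$.  On the subsets of $Y$
the bias is $\theta$, so the junta theorem applies there with bounds that do
not involve $p$.  It gives a separate junta for each $Y$.  The difficulty is
that this junta may depend on all of $Y$, and so on all of $X$.  We need a
choice of junta that does not change when coordinates outside it are deleted
from $Y$.

\paragraph{Proof architecture.}
The argument has three steps:
\[
  f\xrightarrow{\ \text{Parseval}\ }P_Y
   \xrightarrow{\ \text{best-scoring junta}\ }h
   \xrightarrow{\ \text{shifts and certificates}\ }g.
\]
Expand $f$ in the products $\prod_{i\in S}(x_i-p)$, discard the sets $S$ that
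are not contained in $Y$, and replace $p$ by $\theta$ in the remaining
products.  For small $\theta$, the resulting polynomial $P_Y$ is close to $f$
on the subsets of $Y$.  Its coefficients do not depend on $Y$.  Each candidate
junta thus has a score that does not depend on $Y$ either, and we take the
best-scoring candidate inside $Y$.  Deleting unused coordinates cannot change
the winner.  This gives an approximator $h$ that is \emph{exactly} a junta on
the subsets of a typical sparse set.  Coordinate shifts make $h$ increasing
without affecting that property, and the coordinates of the junta that are
equal to one then form a short certificate.

\paragraph{Relation to prior work.}
Friedgut \cite{Friedgut1999} proved his conjecture for graph properties, and
Bourgain's appendix to that paper gave a weaker conclusion without symmetry.
Hatami \cite{Hatami2012} approximated functions of small influence by
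pseudo-juntas.  Liu and Meng \cite{LiuMeng2026} extract quantitative bounds
from Hatami's construction and follow his adaptive partition through a
sequence of random shifts.  Those shifts and the final truncation of
certificates are their ideas, and we use both.  We reprove what we need in
Section~\ref{sec:completion}, where no adaptive partition has to be followed.

Filmus and Minzer \cite{FilmusMinzer2026} presented a streamlined proof with
the optimal width $2^{O(K/\varepsilon)}$ for $K\ge1$, along with decision-list
and tail versions.  Before monotonizing, they truncate the Fourier expansion,
use global hypercontractivity \cite{KLLM2024} to keep only unions of
influential coalitions, and pass to the AND basis by averaging over
exponentially many random base points.  Here those steps are replaced by one
random restriction and one maximization, and the only analytic input is the
classical junta theorem.  Our recentering of the characters is related to
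their substitution of $x_i-y_i$ for $x_i-p$.  The price of the shorter
argument is a factor $\log d$ in the exponent, so we do not recover their
optimal bound.

The plan of restricting to a dense cube and gluing the resulting juntas comes
from Dinur, Filmus, and Harsha \cite{DFH2024}, who treat nearly low-degree
functions and glue by an agreement theorem.  Letting $\theta$ be small is what
allows Parseval's identity to play that role here.  The nesting of maximizers
in Lemma~\ref{lem:core} is a standard property of supermodular functions
\cite{Topkis1978}.  In a different problem, on influential coalitions,
Friedgut \cite{Friedgut2026} has also replaced Hatami's theorem by the junta
theorem.

\section{Friedgut's juntas on a dense restriction}
\label{sec:restriction}

Our input is the junta theorem \cite{Friedgut1998} with its usual dependence on
the bias \cite[Section~10.3]{ODonnell2014}.  Appendix~\ref{app:junta} repeats
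the short standard proof to justify the constant $9$, whose value is
unimportant.

\begin{lemma}[Friedgut's junta theorem]
\label{lem:junta}
Let $0<\theta\le1/2$, let $d\ge1$ be an integer, and let $F:\bits^m\to\bits$.
There is a real function $F'$ of at most $\theta^{-9d}$ of the coordinates such
that $\E_{\mu_\theta}(F-F')^2\le I_\theta(F)/d$.
\end{lemma}

Fix $f,p,K,\varepsilon,d$ as in Theorem~\ref{thm:main}, and set
\[
  \delta=\frac{K+1}{d}\le\frac{\varepsilon}{45},\qquad
  \theta=\max\Bigl\{p,\frac1d\Bigr\}\le\frac12,\qquad
  q=\frac p\theta\le1,\qquad k=d^{\,9d}.
\]
Let $X\sim\mu_p$ and $Z\sim\mu_{(q-p)/(1-p)}$ be independent, and put
$Y=X\cup Z$.  Then $Y\sim\mu_q$.  Given $Y$, the set $X$ contains each element
of $Y$ independently with probability $p/q=\theta$.  In
Sections~\ref{sec:restriction} and~\ref{sec:selection}, $\|\cdot\|$ is the
$L^2$ norm under the joint law of $(X,Z)$.

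Write $f(x)=\sum_{S\subseteq[n]}a_S\prod_{i\in S}(x_i-p)$.  Orthogonality gives
the familiar identities
\begin{equation}
\label{eq:parseval}
  \sum_S a_S^2\bigl(p(1-p)\bigr)^{|S|}=\E f(X)^2\le1,\qquad
  2\sum_S|S|\,a_S^2\bigl(p(1-p)\bigr)^{|S|}=I_p(f).
\end{equation}
For $A\subseteq[n]$, keep the same coefficients and move the center from $p$ to
$\theta$:
\[
  P_A(x)=\sum_{S\subseteq A}a_S\prod_{i\in S}(x_i-\theta).
\]

\begin{lemma}[Two approximations of the restriction]
\label{lem:restriction}
\leavevmode
\begin{enumerate}
\item For each value of $Y$ there are a set $A_Y\subseteq Y$ with $|A_Y|\le k$
and a function $F_Y$ of the coordinates in $A_Y$, such that
$\|f(X)-F_Y(X)\|^2\le\delta$.
\item $\|f(X)-P_Y(X)\|^2\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f_Y$ be the restriction of $f$ to the subsets of $Y$.  Whether $i$ is
pivotal at $X$ is independent of whether $i\in Y$.  Hence
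\eqref{eq:influence} gives
\[
  \E\,I_\theta(f_Y)=2\theta(1-\theta)\,q\sum_i\Pr[i\text{ is pivotal at }X]
  =\frac{1-\theta}{1-p}\,I_p(f)\le K.
\]
Apply Lemma~\ref{lem:junta} to each $f_Y$ and average over $Y$.

(ii) Put $\xi_i=X_i-\theta Y_i$.  Since $\xi_i=0$ for $i\notin Y$, we have
$P_Y(X)=\sum_{S\subseteq[n]}a_S\prod_{i\in S}\xi_i$.  The pairs $(X_i,Y_i)$ are
independent, and
\[
  \E\xi_i=0,\qquad \E\xi_i^2=\E[(X_i-p)\xi_i]=p(1-\theta).
\]
Therefore $\E P_Y(X)^2$ and $\E[f(X)P_Y(X)]$ both equal
$\sum_Sa_S^2(p(1-\theta))^{|S|}$.  Write $1-\theta=(1-p)(1-\gamma)$, so that
$\gamma=(\theta-p)/(1-p)\in[0,1/d]$.  By \eqref{eq:parseval},
\[
  \|f(X)-P_Y(X)\|^2
  =\sum_Sa_S^2\bigl(p(1-p)\bigr)^{|S|}\bigl(1-(1-\gamma)^{|S|}\bigr)
  \le\frac{\gamma I_p(f)}2\le\delta.\qedhere
\]
\end{proof}

\section{Consistent selection of the juntas}
\label{sec:selection}

Define the \emph{weight} and the \emph{score} of a set $A\subseteq[n]$ by
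\[
  W(A)=\sum_{S\subseteq A}a_S^2\bigl(\theta(1-\theta)\bigr)^{|S|},\qquad
  \Phi(A)=W(A)-\frac{|A|}{dk}.
\]
For $V\subseteq[n]$, the \emph{core} $J(V)$ is a largest set among those that
maximize $\Phi$ over the subsets of $V$.

\begin{lemma}[Cores are nested]
\label{lem:core}
The core is unique and satisfies $|J(V)|\le dk\,W(V)$.  If $U\subseteq V$, then
$J(U)=J(U\cap J(V))\subseteq J(V)$.
\end{lemma}

\begin{proof}
The size bound follows from $\Phi(J(V))\ge\Phi(\emptyset)\ge0$.  Let $A=J(V)$,
and let $B$ maximize $\Phi$ over the subsets of $U$.  The summands of $W$ are
nonnegative, so $W(A\cup B)+W(A\cap B)\ge W(A)+W(B)$.  The same inequality then
holds for $\Phi$.  Since $\Phi(A\cap B)\le\Phi(B)$, we get
$\Phi(A\cup B)\ge\Phi(A)$, and the choice of $A$ forces $B\subseteq A$.  The
case $U=V$ gives uniqueness.  In general, every maximizer over $U$ lies in
$U\cap J(V)$.  So $U$ and $U\cap J(V)$ have the same maximizers, and hence the
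same core.
\end{proof}

For each value of $Z$, define a Boolean function on the whole cube by
\[
  h_Z(x)=\one\bigl[P_{J(x\cup Z)}(x)\ge1/2\bigr].
\]

\begin{lemma}[An approximator that is locally a junta]
\label{lem:local}
\leavevmode
\begin{enumerate}
\item $\Pr[f(X)\ne h_Z(X)]\le44\delta$.
\item If $Z\subseteq V$, then $h_Z(x)=h_Z(x\cap J(V))$ for every
$x\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $Y$, the products $\prod_{i\in S}(X_i-\theta)$ with $S\subseteq Y$
form an orthogonal basis.  For $A\subseteq Y$, the polynomial $P_A$ is
therefore the best approximation to $P_Y$ by a function of the coordinates in
$A$, and its mean square error is $W(Y)-W(A)$.  From
$\Phi(J(Y))\ge\Phi(A_Y)$ and $|A_Y|\le k$ we obtain
\[
  W(Y)-W(J(Y))\le W(Y)-W(A_Y)+\frac1d
  \le\E\bigl[(P_Y(X)-F_Y(X))^2\bigm|Y\bigr]+\delta.
\]
Lemma~\ref{lem:restriction} gives $\|P_Y(X)-F_Y(X)\|^2\le4\delta$.  Averaging
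over $Y$ yields $\|P_Y(X)-P_{J(Y)}(X)\|^2\le5\delta$, and so
\[
  \|f(X)-P_{J(Y)}(X)\|^2\le(1+\sqrt5)^2\delta\le11\delta.
\]
Whenever $f(X)\ne h_Z(X)$, we have $|f(X)-P_{J(Y)}(X)|\ge1/2$.  Markov's
inequality now gives (i).

(ii) By Lemma~\ref{lem:core} with $U=x\cup Z$, the set $J(x\cup Z)$ is
determined by $x\cap J(V)$ and is contained in $J(V)$.  Thus neither the
polynomial $P_{J(x\cup Z)}$ nor the coordinates it reads change when $x$ is
replaced by $x\cap J(V)$.
\end{proof}

\section{Shifts, certificates, and completion of the proof}
\label{sec:completion}

So far we have not used that $f$ is increasing.  We now apply the random shifts
of Liu and Meng \cite{LiuMeng2026}.

\begin{lemma}[Shifts preserve local juntas]
\label{lem:shift}
For every $h:\bits^n\to\bits$ there are increasing Boolean functions $u_D$,
indexed by $D\subseteq[n]$, with the following properties.
\begin{enumerate}
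\item If $D\sim\mu_p$ is independent of $X$, then
$\Pr[f(X)\ne u_D(X)]\le\Pr[f(X)\ne h(X)]$.
\item If $D\subseteq V$ and $h(x)=h(x\cap J)$ for all $x\subseteq V$, then
$u_D(x)=u_D(x\cap J)$ for all $x\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $v=h$.  For $i=1,\dots,n$ in turn, replace $v$ by
\[
  v'(x)=
  \begin{cases}
    \max\{v(x),\,v(x\setminus\{i\})\}&\text{if }i\notin D,\\
    \min\{v(x),\,v(x\cup\{i\})\}&\text{if }i\in D,
  \end{cases}
\]
and let $u_D$ be the result.  Step $i$ makes the function nondecreasing in
coordinate $i$.  Maxima and minima preserve monotonicity in the other
coordinates, so $u_D$ is increasing.

For (i), condition on $D\cap[i-1]$, which determines $v$, and on the
coordinates of $X$ other than $i$, which determine an edge of the cube.  Step
$i$ alters this edge only if $v(X)=1-X_i$ on it.  In that case
$v'(X)=1-D_i$, which has the same distribution as $v(X)$.  If $f$ is constant
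on the edge, the error probability is unchanged.  Otherwise $f(X)=X_i$, because
$f$ is increasing, and the error probability was already $1$.

For (ii), suppose that $v(x)=v(x\cap J)$ for all $x\subseteq V$.  Since
$D\subseteq V$, the formula for $v'(x)$ evaluates $v$ only at subsets of $V$.
Their intersections with $J$ are determined by $x\cap J$.  Hence $v'$ inherits
the property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D\sim\mu_p$ be independent of $(X,Z)$, and let $u=u_D$ be the function
that Lemma~\ref{lem:shift} produces from $h_Z$.  Put $w=d^2k=d^{\,9d+2}$ and
\[
  g(x)=\max\{u(T):T\subseteq x,\ |T|\le w\}.
\]
For each $(Z,D)$, this is a monotone DNF of width at most $w$, and $g\le u$.
Let $V=X\cup Z\cup D$.  Parts (ii) of Lemmas~\ref{lem:local}
and~\ref{lem:shift} give $u(X)=u(X\cap J(V))$.  Consequently $g(X)=u(X)$
whenever $|J(V)|\le w$.

The set $V$ has law $\mu_s$ with $s=q+(1-q)p$, and
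\[
  s\,\theta(1-\theta)=p(1+\theta-p)(1-\theta)
  =p\bigl(1-p-\theta(\theta-p)\bigr)\le p(1-p).
\]
By \eqref{eq:parseval}, $\E W(V)=\sum_Sa_S^2(s\,\theta(1-\theta))^{|S|}\le1$.
Lemma~\ref{lem:core} and Markov's inequality then give
$\Pr[|J(V)|>w]\le dk/w=1/d\le\delta$.  Combining this with parts (i) of
Lemmas~\ref{lem:local} and~\ref{lem:shift}, we get
\[
  \Pr[f(X)\ne g(X)]\le\Pr[f(X)\ne u(X)]+\Pr[|J(V)|>w]
  \le45\delta\le\varepsilon.
\]
This probability is over $X$, $Z$ and $D$.  As $X$ is independent of $(Z,D)$,
some fixed value of $(Z,D)$ satisfies the same bound.  Finally,
$\log w\le10d^2$ and $d\le46(K+1)/\varepsilon$.
\end{proof}

The remaining biases in the conjecture are handled as in \cite{LiuMeng2026}.

\begin{proof}[Proof of Conjecture~\ref{conj:friedgut}]
The hypothesis says that $I_p(f)\le2c(1-p)$, so Theorem~\ref{thm:main} covers
$p\le1/2$.  Let $p>1/2$.  If $1-p\le\varepsilon/(2c)$, then
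$\Var f(X)\le I_p(f)/2\le\varepsilon/2$, and $f$ is $\varepsilon$-close to a
constant.  Otherwise, exchange zeros and ones and apply Lemma~\ref{lem:junta}
with bias $1-p$ and with $\lceil4c/\varepsilon\rceil$ in place of $d$.  This
gives a set $A$, of size bounded in terms of $c$ and $\varepsilon$, for which
$\E[f(X)\mid X\cap A]$ approximates $f(X)$ with mean square error at most
$\varepsilon/4$.  That conditional mean is increasing.  Rounding it gives a
monotone DNF of width at most $|A|$ with error at most $\varepsilon$.
\end{proof}

The factor $\log d$ in the exponent of Theorem~\ref{thm:main} arises because
Lemma~\ref{lem:restriction}(ii) asks for a bias $\theta$ of order $1/d$, at
which the juntas may have $d^{\,\Theta(d)}$ coordinates.  We do not know whether
the optimal width of \cite{FilmusMinzer2026} can also be reached with the junta
theorem as a black box.

\section*{AI methodology statement}
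The argument and the text were produced by an AI model.  The proofs have not
been checked by a proof assistant.

\appendix

\section{The junta theorem with explicit constants}
\label{app:junta}

This is Friedgut's argument \cite{Friedgut1998} for Lemma~\ref{lem:junta}.
Norms are taken under $\mu_\theta$.  We use the classical hypercontractive
bound $\|\phi\|_4\le(9/\theta)^{d/4}\|\phi\|_2$, valid for $\theta\le1/2$ and
every real polynomial $\phi$ of degree at most $d$
\cite[Chapter~10]{ODonnell2014}.

Put $I=I_\theta(F)$.  If $I\ge d$, take $F'=0$.  Otherwise, let $\pi_i$ be the
probability that $i$ is pivotal, and let $A=\{i:\pi_i\ge d\theta^{9d-1}\}$.
Since $\theta\sum_i\pi_i\le I<d$, we have $|A|\le\theta^{-9d}$.  Let $\phi_i$ be
the orthogonal projection of
$\partial_iF(x)=F(x\cup\{i\})-F(x\setminus\{i\})$ onto the polynomials of
degree at most $d$.  H\"older's inequality gives
\[
  \|\phi_i\|_2^2=\langle\phi_i,\partial_iF\rangle
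  \le\|\phi_i\|_4\,\pi_i^{3/4}\le(9/\theta)^{d/4}\|\phi_i\|_2\,\pi_i^{3/4}.
\]
For $i\notin A$ we have $(9/\theta)^d\pi_i\le d\,(9/128)^d\le d^{-2}$, and so
$\|\phi_i\|_2^2\le(9/\theta)^{d/2}\pi_i^{3/2}\le\pi_i/d$.  Hence the Fourier
weight of $F$ on the sets of size at most $d$ that are not contained in $A$ is
at most $\theta(1-\theta)\sum_i\pi_i/d=I/(2d)$.  The weight on the sets of size
greater than $d$ is also at most $I/(2d)$.  Thus the conditional mean $F'$ of
$F$ given the coordinates in $A$ satisfies $\|F-F'\|_2^2\le I/d$.

\end{document}
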